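\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dig}{\mathit{dig}}
\newcommand{\domain}{\mathcal{G}^+_N}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of a nearly tight distance bound for\\ high dimensional consistent digital rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of consistent digital rays joins the origin to every point of $\Z^d$ by a monotone grid path, in such a way that the paths form a tree without leaves. Its error is the largest Hausdorff distance between a path of length at most $N$ and the Euclidean segment with the same endpoints. Chiu, Korman, Suderland and Tokuyama proved that the error is always $\Omega(\log^{1/(d-1)} N)$. Their proof converts a planar section of the tree into a two-colored pointset and applies a Riesz product estimate.

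We give a short, self-contained proof that works with the coordinates of the rays themselves and needs only counting and averaging. It also yields more: in every fixed dimension $d\geq 3$ the error is $\Omega(\log N/\log\log N)$, which is within a factor $O(\log\log N)$ of the known upper bound.
\end{abstract}

\section{Introduction}

Two Euclidean segments that leave a common point never meet again once they have separated, and each of them can be prolonged. If we round segments to a grid one at a time, the first property is easily lost. Consistent digital rays keep both properties by definition, and the question is how far from straight this forces them to be. The answer in the plane is classical. In this paper we give an elementary argument that determines it in every dimension up to a doubly logarithmic factor.

\subsection*{Preliminaries}

Let $o$ be the origin and write $|v|=\|v\|_1$. Logarithms are in base two. The axioms (S1)--(S5) of~\cite{CKST} require digital rays to be grid paths that are symmetric, closed under taking initial pieces, prolongable and monotone. As in~\cite[Section~2]{CKST}, we use them in the form of a rooted tree.

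\begin{definition}
A system of \emph{consistent digital rays} (CDR) in $\Z^d$ is a spanning tree of $\Z^d$, rooted at $o$, with the following properties.
\begin{itemize}
\item[(R1)] Monotonicity: the parent of each $v\neq o$ is obtained by moving one nonzero coordinate of $v$ one unit towards zero.
\item[(R2)] Prolongation: every vertex has a child.
\end{itemize}
The \emph{digital ray} $\dig(o,p)$ is the path of the tree from $o$ to $p$.
\end{definition}

For a given $N$, the \emph{error} $E$ is the maximum over $|p|\leq N$ of the Hausdorff distance between $\dig(o,p)$ and the segment $\overline{op}$, measured in the norm $\|\cdot\|_\infty$. Our proofs apply unchanged if the tree is defined only on the nonnegative orthant, or only for $|v|\le N$ with (R2) required for $|v|<N$.

In the plane, let $L_n=\{(i,n-i)\colon i=0,\ldots,n\}$ be the $n$-th \emph{layer}, and let $\domain=L_0\cup\dots\cup L_N$. A \emph{weak CDR} is a spanning tree of $\domain$ that satisfies (R1) but not necessarily (R2). Its childless vertices outside $L_N$ are called \emph{inner leaves}, and its error is defined as above.

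A \emph{step function} is a right-continuous function on $[0,1]$ that is piecewise constant with finitely many pieces. We call its points of discontinuity \emph{jumps}.

\subsection*{Previous Work}

The axiomatic study of digital segments goes back to Luby~\cite{Luby}. In two dimensions the optimal error of a CDR is $\Theta(\log N)$. The lower bound is due to H\r{a}stad (see~\cite{Luby}) and was found again by Chun \emph{et al.}~\cite{CKNT}. It is a reduction to Schmidt's theorem on the discrepancy of sequences~\cite{Schmidt}. Chun \emph{et al.} also constructed CDRs with $O(\log N)$ error in every fixed dimension.

Chiu, Korman, Suderland and Tokuyama~\cite{CKST} noticed that the planar lower bound is not inherited by higher dimensions: a ray may prolong only by leaving the plane, so a planar section of a CDR is merely a weak CDR. They showed that a weak CDR with $\kappa$ inner leaves in its outer half has $\Omega(\frac{N\log N}{N+\kappa})$ error. With a packing argument they deduced the bound $\Omega(\log^{1/(d-1)}N)$ for CDRs in $\Z^d$. We know of no later improvement or simpler proof. They also built weak CDRs with constant error and $\Theta(N^2)$ inner leaves, and Gibson-Lopez and Zamarripa~\cite{GZ} showed that the best possible constant is $3/2$.

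Most of the work in~\cite{CKST} lies in the bound for weak CDRs. The tree is encoded as a set of red and blue points by means of an auxiliary function on its leaves. Schmidt's theorem is then extended to two colors with a Riesz product, and localized to half of the unit square. Finally, a case analysis turns a rectangle of high discrepancy back into a ray with large error.

\subsection*{Results and paper organization}

Our proof needs none of these steps. The function whose discrepancy we bound is the deviation of a ray from its segment, so there is nothing to translate back. The argument has the following parts.

\begin{enumerate}[label=\roman*.]
\item Let $f_n(x)$ be the first coordinate at which the ray in direction $(x,1-x)$ crosses $L_n$. In Section~\ref{sec:map} we observe that $f_n(x)$ is close to $nx$, and that $f_{n+1}-f_n$ has few jumps unless $L_n$ has many inner leaves.

\item In Section~\ref{sec:disc} we show that these two properties are in conflict.

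\begin{restatable}{theorem}{stepthm}\label{thm:step}
Let $W$ be a set of $T$ consecutive integers, where $T$ is a power of two. For $n\in W$, let $f_n\colon[0,1]\to\Z$ be a step function with $|f_n(x)-nx|\leq\Delta$ for all $x$. If the numbers of jumps of the functions $f_{n+1}-f_n$ (for $n,n+1\in W$) add up to at most $m$, then
\[
\Delta\geq\frac1{64}\left\lfloor\frac{\log T}{\log(8+8m/T)}\right\rfloor .
\]
\end{restatable}

\item Substituting (i) into (ii) gives a trade-off for weak CDRs (Section~\ref{sec:weak}).

\begin{restatable}{theorem}{weakthm}\label{thm:weak}
Let $N\geq4$. A weak CDR on $\domain$ with $\kappa$ inner leaves in the layers $L_n$, $N/2\leq n<N$, has $\Omega\big(\frac{\log N}{\log(2+\kappa/N)}\big)$ error.
\end{restatable}

Since $\log(2+u)\leq 1+u$ for $u\geq0$, this contains the bound $\Omega(\frac{N\log N}{N+\kappa})$ of~\cite{CKST}.

\item In Section~\ref{sec:high} we bound $\kappa$ by packing and obtain the main result.

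\begin{restatable}{theorem}{mainthm}\label{thm:main}
The error of a CDR in $\Z^d$ is $\Omega(\log N)$ for $d=2$, and $\Omega(\log N/\log\log N)$ for each fixed $d\geq3$. In particular, it is $\Omega(\log^{1/(d-1)}N)$ for each fixed $d\geq2$.
\end{restatable}
\end{enumerate}

No outside result is used in the proofs, but several ideas are borrowed. The passage to a planar section, the alternation of branchings and leaves behind Lemma~\ref{lem:jumps}, and the packing argument of Lemma~\ref{lem:pack} come from~\cite{CKST}. Lemma~\ref{lem:layer} is a variant of a lemma of~\cite{CKNT}. In Section~\ref{sec:disc} we compare the maxima of a discrepancy function over two blocks of indices and integrate their difference. This is Liardet's method for proving Schmidt's theorem~\cite{Liardet}, also used by Tijdeman and Wagner~\cite{TW}; see Larcher and Puchhammer~\cite{LP} for an account. What we add is to apply this method directly to the rays, and to compare the two maxima \emph{modulo one} (Lemma~\ref{lem:gap}). This removes the influence of all layers between the two blocks, and it is the source of the stronger bound.

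\section{Mapping a weak CDR into step functions}\label{sec:map}

We first relate the Hausdorff distance to distances within a layer. The following lemma holds both for CDRs in $\Z^d$ and, with $d=2$, for weak CDRs.

\begin{lemma}\label{lem:layer}
If $|p|=N$ and $v$ is a vertex of $\dig(o,p)$, then $\big\|v-\frac{|v|}{N}\,p\big\|_\infty\leq(d+1)E$.
\end{lemma}

\begin{proof}
Choose $s\in[0,1]$ with $\|v-sp\|_\infty\leq E$. Then $\big||v|-sN\big|\leq\|v-sp\|_1\leq dE$. As $\|p\|_\infty\leq N$, it follows that $\|sp-\frac{|v|}{N}p\|_\infty\leq dE$. Now use the triangle inequality.
\end{proof}

Fix a weak CDR on $\domain$ with error $E$. For $x\in[0,1]$ and $0\leq n\leq N$, the digital ray to $(\lfloor Nx\rfloor,N-\lfloor Nx\rfloor)$ has exactly one vertex in $L_n$. Let $f_n(x)$ be the first coordinate of that vertex. Then $f_n$ is an integer-valued step function, and Lemma~\ref{lem:layer} gives
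\begin{equation}\label{eq:close}
|f_n(x)-nx|\leq 3E+1 .
\end{equation}

\begin{lemma}\label{lem:jumps}
If $n<N$ and $L_n$ contains $k$ inner leaves, then $f_{n+1}-f_n$ has at most $2k+1$ jumps.
\end{lemma}

\begin{proof}
For $0\leq i\leq n+1$, let $w(i)=1$ if the edge from $(i,n+1-i)$ to its parent is horizontal, and $w(i)=0$ if it is vertical. The parent has first coordinate $i-w(i)$, so
\[
f_n(x)=f_{n+1}(x)-w(f_{n+1}(x)).
\]
The map $i\mapsto i-w(i)$ is nondecreasing. This holds for each layer, and $f_N$ is nondecreasing, so by downward induction all of $f_N,\ldots,f_0$ are nondecreasing. Hence, as $x$ grows, $f_{n+1}(x)-f_n(x)=w(f_{n+1}(x))$ runs through a subsequence of $w(0),\ldots,w(n+1)$. It therefore suffices to count the changes of value in this binary sequence.

If $w(i)=1$ and $w(i+1)=0$, then neither $(i,n+1-i)$ nor $(i+1,n-i)$ is a child of $(i,n-i)$, so $(i,n-i)$ is an inner leaf. Thus the sequence changes from $1$ to $0$ at most $k$ times, and consequently from $0$ to $1$ at most $k+1$ times.
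\end{proof}

\section{Discrepancy of integer step functions}\label{sec:disc}

\stepthm*

Let $K$ be the power of two with $4+4m/T\leq K<8+8m/T$. A \emph{block} is a set of consecutive integers in $W$. For a block $I$, put
\[
M_I(x)=\max_{n\in I}\,\big(f_n(x)-nx\big),
\]
and let $e(I)$ be the total number of jumps of the functions $f_{n+1}-f_n$ with $n,n+1\in I$. We will show that the mean of $M_I$ grows by a constant whenever the length of the blocks is multiplied by $K$. The reason is that the maxima over two distant blocks cannot stay close to each other.

\begin{lemma}\label{lem:gap}
Let $I$ and $I'=I+K\ell/2$ be blocks of $\ell$ elements each. Then
\[
\int_0^1|M_I-M_{I'}|\;\geq\;\frac18\left(1-\frac{1+e(I)+e(I')}{K\ell}\right).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/(K\ell)$ and $h=M_I-M_{I'}$. Call $x\in[0,1-\delta]$ \emph{good} if $(x,x+\delta]$ contains none of the jumps counted by $e(I)$ or $e(I')$. Each jump excludes an interval of length at most $\delta$, so the good points have measure at least $1-\delta(1+e(I)+e(I'))$.

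Let $x$ be good. For $n,n+1\in I$, the function $f_{n+1}-f_n$ takes the same value at $x$ and at $x+\delta$. In other words, the integer $c=f_n(x+\delta)-f_n(x)$ is the same for all $n\in I$. Moving from $x$ to $x+\delta$ thus adds $c-n\delta$ to the $n$-th term of the maximum that defines $M_I$. The maximum changes by an amount between the least and the greatest of these increments, so
\[
M_I(x+\delta)-M_I(x)=c-s\delta\qquad\text{for some real } s\in[\min I,\max I].
\]
The same holds for $I'$, with an integer $c'$ and a real $s'\in[\min I',\max I']$. Subtracting, we get
\[
h(x+\delta)-h(x)=(c-c')+(s'-s)\delta .
\]
Now $s'-s$ differs from $K\ell/2$ by at most $\ell$, and $K\geq4$, so $(s'-s)\delta\in[\frac14,\frac34]$. Since $c-c'$ is an integer, it follows that
\[
|h(x)|+|h(x+\delta)|\geq|h(x+\delta)-h(x)|\geq\tfrac14 .
\]
Integrating over the good points shows that $2\int_0^1|h|$ is at least a quarter of their measure.
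\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $r=\lfloor\log T/\log K\rfloor$. As $K$ and $T$ are powers of two, $K^r$ divides $T$. For $0\leq j\leq r$, partition $W$ into blocks of $K^j$ elements, the \emph{$j$-blocks}, and let $\Phi_j$ be the average of $\int_0^1M_I$ over all $j$-blocks $I$. By hypothesis, $|\Phi_j|\leq\Delta$.

Fix $j<r$ and put $\ell=K^j$. Each $(j+1)$-block $J$ consists of $K$ consecutive $j$-blocks, which we match into $K/2$ pairs $I$, $I'=I+K\ell/2$. For each such pair,
\[
M_J\geq\max(M_I,M_{I'})=\frac{M_I+M_{I'}}2+\frac{|M_I-M_{I'}|}2 .
\]
We integrate this inequality, apply Lemma~\ref{lem:gap}, and average over all pairs in all $(j+1)$-blocks. Each of the $T/\ell$ many $j$-blocks is in exactly one pair, and their values $e(I)$ add up to at most $m$. So the average of $e(I)+e(I')$ is at most $2m\ell/T$, and
\[
\Phi_{j+1}\geq\Phi_j+\frac1{16}\left(1-\frac{1+2m\ell/T}{K\ell}\right)\geq\Phi_j+\frac1{16}\left(1-\frac{1+2m/T}{K}\right)\geq\Phi_j+\frac1{32}.
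\]
Therefore $2\Delta\geq\Phi_r-\Phi_0\geq r/32$. As $K<8+8m/T$, the theorem follows.
\end{proof}

\section{Lower bound for weak CDRs in the plane}\label{sec:weak}

\weakthm*

\begin{proof}
Let $T$ be the power of two with $N/4<T\leq N/2$, and let $W=\{N-T+1,\ldots,N\}$. By~\eqref{eq:close} and Lemma~\ref{lem:jumps}, the functions $f_n$ of Section~\ref{sec:map} satisfy the hypotheses of Theorem~\ref{thm:step} with $\Delta=3E+1$ and $m=2\kappa+T$. Since $m/T\leq1+8\kappa/N$, we obtain
\[
3E+1\geq\frac1{64}\left\lfloor\frac{\log(N/4)}{\log(16+64\kappa/N)}\right\rfloor .
\]
Moreover $E\geq1/2$, because the ray to $(1,1)$ visits $(1,0)$ or $(0,1)$. This absorbs the additive constants and the rounding.
\end{proof}

\section{Lower bound in higher dimensions}\label{sec:high}

Consider a CDR in $\Z^d$, $d\geq2$, with error $E$, and let $Q$ be the set of grid points $(a,b,0,\ldots,0)$ with $a,b\geq0$ and $a+b\leq N$. By (R1), all ancestors of a point of $Q$ lie in $Q$. Hence the tree restricted to $Q$ is a weak CDR with error at most $E$. Let $\kappa$ be the number of its inner leaves $v$ with $|v|\geq N/2$.

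\begin{lemma}\label{lem:pack}
$\kappa\leq4N\big(4(d+1)E+1\big)^{d-2}$.
\end{lemma}

\begin{proof}
By (R2), each of these leaves $v$ has a descendant $p$ in the full tree with $|p|=N$. Since $v$ is the last vertex of $\dig(o,p)$ in $Q$, distinct leaves give distinct points $p$. For $j\geq3$ we have $v_j=0$, so Lemma~\ref{lem:layer} and $|v|\geq N/2$ imply $|p_j|\leq2(d+1)E$. This leaves at most $(4(d+1)E+1)^{d-2}$ choices for $p_3,\ldots,p_d$. Each choice fixes $|p_1|+|p_2|\leq N$, and so allows at most $4N$ pairs $(p_1,p_2)$.
\end{proof}

\mainthm*

\begin{proof}
By Theorem~\ref{thm:weak}, $E=\Omega(\log N/\log(2+\kappa/N))$. If $d=2$, then Lemma~\ref{lem:pack} gives $\kappa/N\leq4$, so $E=\Omega(\log N)$. If $d\geq3$, we may assume that $E\leq\log N$. Then Lemma~\ref{lem:pack} gives $\log(2+\kappa/N)=O(\log\log N)$, so $E=\Omega(\log N/\log\log N)$. For the last claim, note that $\log^{1/(d-1)}N\leq\log^{1/2}N=o(\log N/\log\log N)$ when $d\geq3$.
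\end{proof}

\section{Final remarks}

Theorem~\ref{thm:weak} says that a weak CDR with error $E$ has $\kappa\geq N(N^{c/E}-2)$ inner leaves, for an absolute constant $c>0$. In particular, constant error requires $N^{1+\Omega(1)}$ inner leaves. The earlier bound was $\Omega(N\log N)$, and the question of improving it was raised in~\cite{GZ}.

For $d\geq3$, the optimal error of a CDR is now known to lie between $\Omega(\log N/\log\log N)$ and $O(\log N)$. We leave this gap open. It cannot be closed for $d\geq 4$ just by sharpening Theorem~\ref{thm:step}, as the following example shows. Let $b\geq2$ be a power of two and $T=b^b$. Write each $n\in\{0,\ldots,T-1\}$ in base $b$ as $n=\sum_{j<b}n_jb^j$, and put $f_n(x)=\sum_{j<b}\lfloor n_jb^jx\rfloor$. Then $|f_n(x)-nx|\leq b$. The $j$-th digit changes at most $T/b^j$ times, and each change contributes at most $2b^{j+1}$ jumps. So we may take $\Delta=b=\Theta(\log T/\log\log T)$ and $m=2\Delta^2T$, an order of magnitude that Lemma~\ref{lem:pack} permits for $d\geq4$. We do not know whether an actual CDR can achieve $o(\log N)$ error in any dimension $d\geq3$.

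\begin{thebibliography}{9}

\bibitem{CKST}
M.-K. Chiu, M. Korman, M. Suderland, and T. Tokuyama.
Distance bounds for high dimensional consistent digital rays and 2-D partially-consistent digital rays.
\emph{Discrete Comput. Geom.}, 68:902--944, 2022. Section numbers refer to arXiv:2006.14059.

\bibitem{CKNT}
J. Chun, M. Korman, M. N\"ollenburg, and T. Tokuyama.
Consistent digital rays.
\emph{Discrete Comput. Geom.}, 42:359--378, 2009.

\bibitem{GZ}
M. Gibson-Lopez and S. Zamarripa.
Optimal bounds for weak consistent digital rays in 2D.
arXiv:2205.03450, 2022.

\bibitem{LP}
G. Larcher and F. Puchhammer.
An improved bound for the star discrepancy of sequences in the unit interval.
arXiv:1511.03869, 2015.

\bibitem{Liardet}
P. Liardet.
Discr\'epance sur le cercle.
\emph{Primaths I}, Univ. Marseille, 1979.

\bibitem{Luby}
M. G. Luby.
Grid geometries which preserve properties of Euclidean geometry: a study of graphics line drawing algorithms.
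In \emph{Theoretical Foundations of Computer Graphics and CAD}, pages 397--432. Springer, 1988.

\bibitem{Schmidt}
W. M. Schmidt.
Irregularities of distribution, VII.
\emph{Acta Arith.}, 21:45--50, 1972.

\bibitem{TW}
R. Tijdeman and G. Wagner.
A sequence has almost nowhere small discrepancy.
\emph{Monatsh. Math.}, 90:315--329, 1980.

\end{thebibliography}

\end{document}
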